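\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\M}{\mathfrak M}
\newcommand{\N}{\mathfrak N}
\newcommand{\Par}{\mathfrak P}
\newcommand{\W}{\mathfrak W}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\Lb}{\mathcal L}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Hs}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pardeg}{\operatorname{pardeg}}
\newcommand{\ParHom}{\mathit{ParHom}}
\newcommand{\pf}{\noindent{\em Proof}.~~}
\newcommand{\eop}{\hfill$\Box$\medskip}

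\begin{document}

\title{Vanishing Theorems for Picard Complexes on Moduli of Principal and Parabolic Bundles on Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper proves a vanishing theorem, with the exact bound on the level, for the sheaves which underlie the standard even generators of the cohomology of moduli of bundles on a curve. It is a non-abelian version of the vanishing theorem for tensor powers of Picard bundles on a Jacobian.

By Atiyah and Bott \cite{AB}, and in a canonical form for parabolic bundles by Biswas and Raghavendra \cite{BR}, these generators are slant products of characteristic classes of a universal bundle. For sheaves, the slant product with a point corresponds to restriction, and the slant product with the fundamental class corresponds to the direct image along the curve. Teleman \cite{T1} found all the cohomology groups of a tensor product of sheaves of the first kind, twisted by a theta bundle. When the second kind is allowed, Teleman and Woodward \cite{TW} found the Euler characteristic. Our subject is the individual cohomology groups for the second kind.

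Let $X$ be a compact Riemann surface of genus $g$, and let $G$ be a simple and simply connected complex algebraic group. Let $\M_G$ be the stack of principal $G$-bundles on $X$, and let $\theta$ be the positive generator of its Picard group.

\begin{nota}
\begin{em}
\begin{itemize}
\item[]
\item The invariant form $(\,,\,)$ is scaled so that long roots have square $2$. The half sum of the positive roots is $\rho$, and the dual Coxeter number is $h$. The {\em height} of an irreducible representation $R$ with highest weight $\lambda$ is $\hgt(R)=(\lambda,2\rho)$.
\item If $\M$ is a stack of bundles on $X$, then $\pi:\M\times X\to\M$ is the projection, $\E$ is the universal bundle, and $\E(R)$ is the vector bundle associated to a representation $R$. Its restriction to $\M\times\{x\}$ is $\E_x(R)$.
\item If $V$ is a vector bundle on $X$, the {\em Picard complex} of $(R,V)$ is
$$P(R,V)=\mathbf R\pi_*(\E(R)\otimes V)[1].$$
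Where $H^0$ vanishes, it is the vector bundle with fibres $H^1(X,E(R)\otimes V)$. Tensor products of complexes are derived.
\end{itemize}
\end{em}
\end{nota}

The main result is the following. It imposes no condition on the curve, on the bundles $V_i$, or on the number of factors.

\begin{thm}\label{main}
Let $k\geq0$.
\begin{enumerate}
\item For all irreducible representations $R_1,\dots,R_j$ of $G$ and all vector bundles $V_1,\dots,V_j$ on $X$,
$$H^q\Bigl(\M_G,\ \theta^k\otimes\bigotimes_{i=1}^jP(R_i,V_i)\Bigr)=0\quad\text{for}\quad q>\sum_{i=1}^j\Bigl\lfloor\frac{\hgt(R_i)}{k+h}\Bigr\rfloor .$$
\item Let $R$ be irreducible. The groups $H^q(\M_G,\theta^k\otimes P(R,V)^{\otimes j})$ vanish for all $q>0$, all $j$ and all $V$ if and only if
$$\hgt(R)<k+h.$$
\end{enumerate}
\end{thm}

In a range which grows linearly with the genus, the unstable bundles can be removed.

\begin{thm}\label{semi}
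In Theorem \ref{main}(1), let $\lambda_i$ be the highest weight of $R_i$. Suppose that $(2g-2)\rho-\sum\lambda_i$ is a non-negative real combination of positive roots. Then the cohomology groups in question are unchanged by restriction to the semistable locus $\M_G^{ss}$.
\end{thm}

Suppose, for instance, that the $V_i$ are semistable of negative degree, so that the Picard complexes are vector bundles on $\M_G^{ss}$. If Theorem \ref{semi} applies and all $\hgt(R_i)<k+h$, then the index formula of \cite{TW} gives the dimension of a space of sections.

We turn to vector bundles with parabolic structure. Fix $n\geq2$ and a line bundle $\xi$ of degree $d$ on $X$. Let $\M(n,\xi)$ be the stack of vector bundles $E$ of rank $n$ with an isomorphism $\det E\cong\xi$, and put $\theta=(\det\mathbf R\pi_*\E)^{-1}$. Fix a finite set $J\subset X$, and for each $x\in J$ a type of flag
$$E_x=F_{x,1}\supset F_{x,2}\supset\dots\supset F_{x,l_x}\supset F_{x,l_x+1}=0$$
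and rational weights $0\leq\alpha_{x,1}<\dots<\alpha_{x,l_x}<1$. Let $\Par\to\M(n,\xi)$ be the bundle of such flags. Let $\Par^{ss}$ be the locus of parabolic semistable bundles, and let $M$ be its moduli space \cite{MS}. For every integer $k\geq1$ such that all $k\alpha_{x,i}$ are integers, there is the parabolic theta bundle
$$\Lb_k=\theta^k\otimes\bigotimes_{x,i}\det(F_{x,i}/F_{x,i+1})^{-k\alpha_{x,i}} .$$
The set $J$ may be empty, and no coprimality is assumed.

\begin{thm}\label{par}
Let each of $R_1,\dots,R_j$ be the standard representation of $GL_n$ or its dual, and let $V_1,\dots,V_j$ be any vector bundles on $X$. Then
$$H^q\Bigl(\Par,\ \Lb_k\otimes\bigotimes_{i=1}^jP(R_i,V_i)\Bigr)=0\qquad(q>0).$$
If $j\leq n(g-1)$, the same holds on $\Par^{ss}$.
\end{thm}

The number $n(g-1)$ is exactly what is needed for the Brill--Noether loci. Let $W\subset M$ be the reduced subscheme of points represented by a semistable parabolic bundle $E$ with $H^0(X,E)\neq0$.

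\begin{thm}\label{BN}
Let $g\geq2$ and $0\leq d\leq n(g-1)$. Suppose that $\Lb_k$ descends to a line bundle $L$ on $M$. Then
$$H^q(M,\I_W\otimes L)=0\quad\text{and}\quad H^q(W,L)=0\qquad(q>0).$$
In particular, every section of $L$ on $W$ extends to $M$.
\end{thm}

Here is a consequence for the adjoint representation.

\begin{cor}\label{tan}
Let $g\geq2$, let $J$ be empty, and let $n$ and $d$ be coprime. Let $\Theta$ be the ample generator of $\operatorname{Pic}M$. Then
$$H^q(M,T_M^{\otimes j}\otimes\Theta^m)=0\qquad\bigl(q>0,\ m\geq1,\ j\leq(n-1)(g-1)\bigr).$$
Hence $H^q(M,\Omega_M^p\otimes\Theta^m)=0$ for $q>0$, $m\geq3$ and $p\geq\dim M-(n-1)(g-1)$. Neither bound on $m$ can be lowered.
\end{cor}

Let us compare these statements with earlier work. On a Jacobian, vanishing for tensor powers of Picard bundles goes back to Kempf \cite{K}. Pareschi and Popa \cite{PP} placed it in the theory of generic vanishing, and applied it to the ideal sheaves of the loci $W_d$. The passage to a power of the curve, and the use of the Eagon--Northcott complex, are taken from that theory. Theorem \ref{BN} is the counterpart in higher rank of their result on $W_d$.

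For non-abelian groups, Theorem \ref{main} with $j=0$ is the vanishing theorem behind the Verlinde formula \cite{KN,T1,T2}. Symmetric powers of Picard complexes of the adjoint representation were studied, in connection with Higgs bundles, by Frenkel and Teleman \cite{FT} and by Halpern-Leistner \cite{HL}. Vanishing theorems for products of restrictions of the universal bundle are used in the study of derived categories; see for example \cite{BM,LM}. We know of no earlier result which covers arbitrary tensor products of Picard complexes.

What is new in the non-abelian case is that higher cohomology appears when points of the curve collide. We show that, below the height $k+h$, a collision in codimension $c$ produces cohomology in degrees at most $c$. The proof rests on the theorems of \cite{T1,T2,TW}, which are stated in Section 3.

One natural question is left open. In the coprime case, replace $H^0(X,E)$ by $\operatorname{Hom}(V,E)$, where $V$ is a point of $M$. The analogue of Theorem \ref{BN} would then say that $\Theta$ has no base points. This requires about $n^2(g-1)$ factors, which is outside our range, and we do not prove it. For recent bounds in that problem, see \cite{Lin}.

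The paper is arranged as follows. Section 2 contains two estimates for the affine Weyl group. In Section 3 we convert such estimates into vanishing theorems on stacks, and recall how to pass to the semistable locus. The results stated above are proved in Section 4.

\section{Walls of the Affine Weyl Group}

This section is combinatorial. Fix $k\geq0$ and put $\kappa=k+h$. Let $\alpha_0$ be the highest root, so that $(\rho,\alpha_0)=h-1$. The {\em level} of a dominant weight $\mu$ is $(\mu,\alpha_0)$. Let $\Lambda$ be the lattice spanned by the long roots; we have $(\gamma,\alpha)\in\Z$ for every $\gamma\in\Lambda$ and every root $\alpha$.

A dominant weight $\lambda$ is called {\em regular} if $(\lambda+\rho,\alpha)\notin\kappa\Z$ for all roots $\alpha$. In that case there is a unique expression
\begin{equation}\label{fold}
\lambda+\rho=w(\bar\lambda+\rho)+\kappa\gamma ,
\end{equation}
with $w$ in the Weyl group, $\gamma\in\Lambda$, and $\bar\lambda$ dominant of level at most $k$. The number of affine walls between $\lambda+\rho$ and the fundamental alcove is
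$$\ell(\lambda)=\sum_{\alpha>0}\Bigl\lfloor\frac{(\lambda+\rho,\alpha)}{\kappa}\Bigr\rfloor .$$
A dominant weight of level at most $k$ is regular, and has $\ell=0$.

\begin{lemma}\label{length}
Every regular dominant weight $\lambda$ satisfies $\kappa\,\ell(\lambda)\leq(\lambda,2\rho)$.
\end{lemma}

\pf For $\alpha>0$, let $r_\alpha\in(0,\kappa)$ be the remainder of $(\lambda+\rho,\alpha)$ modulo $\kappa$. Then
$$\kappa\,\ell(\lambda)=(\lambda,2\rho)+2(\rho,\rho)-\sum_{\alpha>0}r_\alpha ,$$
so we must show that $\sum r_\alpha\geq2(\rho,\rho)$.

With $w$ as in (\ref{fold}), write $w^{-1}\alpha=\pm\beta$ with $\beta>0$. As $\alpha$ runs through the positive roots, so does $\beta$. The sign is negative exactly when $\beta$ lies in $S=\{\beta>0: w\beta<0\}$. We have $0\leq(\bar\lambda,\beta)\leq k$ and $0<(\rho,\beta)<h$. Therefore
\begin{align*}
r_\alpha&=(\bar\lambda+\rho,\beta)\geq(\rho,\beta)&&(\beta\notin S),\\
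r_\alpha&=\kappa-(\bar\lambda+\rho,\beta)\geq h-(\rho,\beta)&&(\beta\in S).
\end{align*}
Put $v=\sum_{\beta\in S}\beta=\rho-w^{-1}\rho$. Then $(v,v)=2(\rho,v)$, and adding the inequalities gives
$$\sum_{\alpha>0}r_\alpha\geq2(\rho,\rho)+h|S|-(v,v).$$
The Killing form is $2h$ times our form, so $\sum_{\beta>0}(v,\beta)^2=h(v,v)$. By the Cauchy--Schwarz inequality,
$$(v,v)^2=\Bigl(\sum_{\beta\in S}(v,\beta)\Bigr)^2\leq|S|\,h\,(v,v).$$
Thus $(v,v)\leq h|S|$, as required. \eop

\begin{cor}\label{cluster}
Let $R_1,\dots,R_m$ be irreducible, with $m\geq1$. If $\lambda$ is regular, and is the highest weight of a summand of $R_1\otimes\dots\otimes R_m$, then
$$\ell(\lambda)\leq m-1+\sum_{i=1}^m\lfloor\hgt(R_i)/\kappa\rfloor .$$
\end{cor}

\pf The sum of the highest weights of the $R_i$ exceeds $\lambda$ by a sum of positive roots. So Lemma \ref{length} gives $\ell(\lambda)\leq\sum\hgt(R_i)/\kappa$, which is strictly less than $m+\sum\lfloor\hgt(R_i)/\kappa\rfloor$. \eop

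\begin{rem}\label{equal}
\begin{em}
Lemma \ref{length} is sharp. If $\lambda\in\kappa\Lambda$ is dominant, then $r_\alpha=(\rho,\alpha)$ for all $\alpha>0$. Hence $\lambda$ is regular, $\bar\lambda=0$, and $\kappa\,\ell(\lambda)=(\lambda,2\rho)$.
\end{em}
\end{rem}

A different estimate is needed at a parabolic point. We apply the above terms to representations of $GL_n$ by restricting them to $SL_n$. Thus $h=n$, and the level of $\mu=(\mu_1\geq\dots\geq\mu_n)$ is $\mu_1-\mu_n$. The standard representation and its dual have height $n-1$, and the adjoint representation has height $2n-2$. The next lemma is a periodic form of the inequality of Diaconis and Graham \cite{DG} between the inversions and the displacement of a permutation.

\begin{lemma}\label{marked}
Let $S$ be an irreducible representation of $GL_n$ of level at most $k$. Let each of $R_1,\dots,R_m$ be the standard representation or its dual. If $\lambda$ is regular, and is the highest weight of a summand of $S\otimes R_1\otimes\dots\otimes R_m$, then $\ell(\lambda)\leq m$.
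\end{lemma}

\pf Let $\mu$ be the highest weight of $S$, and put $x_a=\mu_a-a$ and $y_a=\lambda_a-a$. Since $\lambda-\mu$ is a weight of $R_1\otimes\dots\otimes R_m$, we have $\sum_a|y_a-x_a|\leq m$. The bound on the level gives $x_1>\dots>x_n>x_1-\kappa$, so the $x_a$ are distinct modulo $\kappa$. The $y_a$ are distinct modulo $\kappa$ by regularity.

The number $\ell(\lambda)$ counts the triples of integers $(a,b,t)$ with $a<b$, $t\geq1$ and $y_a>y_b+t\kappa$. Each of them satisfies $x_a<x_b+t\kappa$. We divide them into two classes.

If $y_a\geq x_b+t\kappa$, then the integer $x_b+t\kappa$ lies in $(x_a,y_a]$, and it determines $(b,t)$. So for each $a$ there are at most $\max(y_a-x_a,0)$ such triples.

If $y_a<x_b+t\kappa$, then the integer $y_a-t\kappa$ lies in $(y_b,x_b)$, and it determines $(a,t)$. So for each $b$ there are at most $\max(x_b-y_b,0)$ such triples.

The total is at most $\sum_a|y_a-x_a|\leq m$. \eop

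\section{Cohomology of Some Direct Images}

We begin with the two known results on $\M_G$ that we use. The first is Teleman's Borel--Weil--Bott theorem \cite[Theorem 0]{T1}. The second is the finiteness lemma of \cite[Section 1]{TW}.

\begin{thm}\label{known}
Let $k\geq0$.
\begin{enumerate}
\item Let $x_1,\dots,x_m$ be distinct points of $X$, and let $S_i$ be irreducible with highest weight $\lambda_i$. If some $\lambda_i$ is not regular, then
$$H^*\Bigl(\M_G,\ \theta^k\otimes\bigotimes_i\E_{x_i}(S_i)\Bigr)$$
is zero. Otherwise it is concentrated in degree $\sum\ell(\lambda_i)$, where it is isomorphic to the space of sections obtained on replacing each $\lambda_i$ by $\bar\lambda_i$.
\item For any representations $R_1,\dots,R_j$, the derived direct image of
$$\theta^k\otimes\bigl(\E(R_1)\boxtimes\dots\boxtimes\E(R_j)\bigr)$$
under $\M_G\times X^j\to X^j$ has bounded coherent cohomology.
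\end{enumerate}
\end{thm}

Now let $\M$ be either $\M_G$ or $\M(n,\xi)$; in the second case the representations are those of $GL_n$. Fix $k\geq0$. For each point $x$ of a finite set $J\subset X$, fix an irreducible representation $S_x$ of level at most $k$, and let $S_x$ be trivial for $x\notin J$. Put
$$\G=\theta^k\otimes\bigotimes_{x\in J}\E_x(S_x).$$
Given irreducible representations $R_1,\dots,R_j$, let $\phi:\M\times X^j\to X^j$ be the projection, and define
$$\K=\mathbf R\phi_*\bigl(\G\otimes(\E(R_1)\boxtimes\dots\boxtimes\E(R_j))\bigr).$$
By the K\"unneth formula along $X^j$ and the projection formula,
\begin{equation}\label{kun}
H^q\Bigl(\M,\ \G\otimes\bigotimes_iP(R_i,V_i)\Bigr)=\mathbf H^{q+j}\bigl(X^j,\ \K\otimes(V_1\boxtimes\dots\boxtimes V_j)\bigr).
\end{equation}
Indeed, both sides are the cohomology of one vector bundle on $\M\times X^j$.

For $z=(z_1,\dots,z_j)\in X^j$ and $x\in X$, let
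$$T_x(z)=S_x\otimes\bigotimes_{z_i=x}R_i .$$
Let $\ell_x(z)$ be the largest value of $\ell$ on the regular highest weights of the summands of $T_x(z)$, or $0$ if there are none.

\begin{propn}\label{fibre}
The complex $\K$ has bounded coherent cohomology. Its derived fibre at $z$ is
$$\mathbf R\Gamma\Bigl(\M,\ \theta^k\otimes\bigotimes_x\E_x(T_x(z))\Bigr),$$
and this has no cohomology in degrees greater than $\sum_x\ell_x(z)$.
\end{propn}

\pf The structure sheaf of a closed subvariety of a power of $X$ is a perfect complex. The projection formula for perfect complexes needs no finiteness hypothesis on $\M$. Hence these direct images commute with derived restriction to closed subvarieties. This gives the formula for the fibre.

Suppose that $\M=\M_G$. Apply Theorem \ref{known}(2) to the $R_i$ and the $S_x$ together, and restrict the extra coordinates to the points of $J$. This proves the first assertion. The last follows from Theorem \ref{known}(1), on splitting each $T_x(z)$ into irreducible summands.

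Suppose that $\M=\M(n,\xi)$. The assertions are local on $X^j$, so we may work over $(X\setminus\{y\})^j$ for a point $y\notin J$. Write $\xi\cong\eta^n(ey)$, where $\eta$ is a line bundle and $0\leq e<n$. Let $\mathfrak H$ be the stack of inclusions $E'\subset E\otimes\eta^{-1}$ with $E\in\M(n,\xi)$ and quotient isomorphic to $\C_y^{\,e}$. Then $\det E'$ is trivial, and both projections
$$p:\mathfrak H\to\M(n,\xi),\qquad p':\mathfrak H\to\M_{SL_n}$$
are Grassmann bundles.

Since the determinant is fixed, tensoring $\E$ by $\eta^{-1}$ does not change $\theta$. The quotient $(E\otimes\eta^{-1})/E'$ is the tautological subspace of $E'(y)_y$. Therefore $p^*\theta\cong p'^*\theta\otimes\Oh(1)$, where $\Oh(1)$ is the Pl\"ucker bundle of $p'$. We have $\mathbf Rp_*\Oh=\Oh$. By the Borel--Weil theorem, $\mathbf Rp'_*\Oh(k)\cong\E'_y(S_y)$, where $S_y$ is irreducible of level at most $k$. Finally, $\E\cong\E'\otimes\eta$ away from $y$.

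Thus $\K$ is locally isomorphic to the corresponding complex for $\M_{SL_n}$, with $y$ added to $J$. The new point has $\ell_y(z)=0$, so the first case applies. \eop

Let $\nu(z)$ be the number of distinct points of $X\setminus J$ among $z_1,\dots,z_j$.

\begin{propn}\label{crit}
Let $e\geq0$, and suppose that
$$\sum_x\ell_x(z)\leq e+j-\nu(z)\qquad\text{for all }z\in X^j .$$
Then $H^q(\M,\G\otimes\bigotimes_iP(R_i,V_i))=0$ for all $q>e$ and all vector bundles $V_i$.
\end{propn}

\pf By Nakayama's lemma, the highest degree in which $\K$ has a non-zero cohomology stalk at $z$ is also the highest degree of its derived fibre at $z$. So Proposition \ref{fibre} shows that $\Hs^b(\K)$ is supported on the set where $\nu(z)\leq e+j-b$. This set has dimension at most $e+j-b$. Consequently
$$H^a\bigl(X^j,\Hs^b(\K)\otimes(V_1\boxtimes\dots\boxtimes V_j)\bigr)=0\qquad(a+b>e+j).$$
The hypercohomology spectral sequence and (\ref{kun}) complete the proof. \eop

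It remains to discuss the unstable bundles. Let $\N$ be $\M_G$ or $\Par$; the latter includes $\M(n,\xi)$. The Harder--Narasimhan strata of $\N$ are smooth \cite{AB,Nit}. The type of an unstable stratum defines a one-parameter group of automorphisms of the associated graded bundles. By the {\em weights} of a vector bundle along the stratum, we mean the weights of this group on its fibres at the graded bundles. The sign is chosen so that the normal bundle $\mathcal N$ has negative weights.

Teleman's criterion \cite[Sections 2, 8 and 9]{T2} is the following; see also \cite[Section 1]{TW}. {\em If $\F$ is a vector bundle, and all the weights of $\F\otimes\det\mathcal N$ along an unstable stratum are negative, then the cohomology of $\F$ with supports in that stratum is zero.} The reason is that this cohomology is filtered by that of the tensor products of $\F\otimes\det\mathcal N$ with $\Sym\mathcal N$ and with the functions on the spaces of extensions of the graded bundles. These have no part of weight zero.

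\begin{propn}\label{window}
Let $\Lb$ be a line bundle on $\N$. Suppose that, along every unstable stratum,
\begin{equation}\label{wt}
\operatorname{wt}\Lb+\operatorname{wt}\det\mathcal N+\sum_i\bigl(\text{largest weight on }R_i\bigr)<0 .
\end{equation}
Then $\Lb\otimes\bigotimes_iP(R_i,V_i)$ has the same cohomology on $\N$ and on $\N^{ss}$.
\end{propn}

\pf Consider an open union of finitely many strata which contains $\N^{ss}$. On it, for an effective divisor $D$ of large degree, $P(R,V)$ is represented by the complex of vector bundles
$$\pi_*(\E(R)\otimes V(D))\longrightarrow\pi_*(\E(R)\otimes V(D)|_D).$$
The weights of both terms are among those on $R$. So the criterion applies to every term of the tensor product, and the unstable strata may be removed one at a time without changing the cohomology. The cohomology on $\N$ is the derived inverse limit of the cohomology on an exhausting sequence of such open sets. We have just seen that this inverse system is constant. \eop

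\section{Proofs}

We now combine the estimates of Section 2 with the propositions of Section 3.

\medskip
\noindent{\bf Proof of Theorem \ref{main}:}~~Take $J$ empty, and put $e=\sum_i\lfloor\hgt(R_i)/\kappa\rfloor$. Given $z\in X^j$, let $m_x$ be the number of its coordinates equal to $x$. Apply Corollary \ref{cluster} at each of the $\nu(z)$ points with $m_x\geq1$, and add. This gives
$$\sum_x\ell_x(z)\leq e+\sum_{m_x\geq1}(m_x-1)=e+j-\nu(z).$$
Part (1) now follows from Proposition \ref{crit}. Observe that the argument applies equally to $\M(n,\xi)$.

The condition in part (2) is sufficient by part (1). Conversely, suppose that $\hgt(R)\geq\kappa$, and that the stated groups all vanish. Let $\lambda$ be the highest weight of $R$. Choose $j\geq1$ with $j\lambda\in\kappa\Lambda$, and form $\K$ with $R_1=\dots=R_j=R$.

The representation $R^{\otimes j}$ has a summand with highest weight $j\lambda$. By Remark \ref{equal}, this weight is regular, $\overline{j\lambda}=0$, and
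$$\ell(j\lambda)=j\hgt(R)/\kappa\geq j .$$
The space $H^0(\M_G,\theta^k)$ is non-zero, by the Verlinde formula. So Theorem \ref{known}(1) shows that, at every point of the small diagonal of $X^j$, the derived fibre of $\K$ has non-zero cohomology in some degree $\geq j$.

Let $A$ be an ample line bundle on $X$, and take $V=A^{-m}$. By (\ref{kun}), Serre duality and Serre's vanishing theorem, for large $m$ the dual of $H^q(\M_G,\theta^k\otimes P(R,V)^{\otimes j})$ is
$$H^0\bigl(X^j,\ \Hs^{-q}(\K^\vee)\otimes K_{X^j}\otimes(A^m)^{\boxtimes j}\bigr).$$
For large $m$ the sheaf here is generated by its sections. Hence $\Hs^{-q}(\K^\vee)=0$ for all $q>0$.

The local ring of $X^j$ at the generic point of the small diagonal is regular of dimension $j-1$, so it has injective dimension $j-1$. Thus $\K=\mathbf R\mathcal Hom(\K^\vee,\Oh)$ has no cohomology above degree $j-1$ in a neighbourhood of that point. The same is then true of its derived fibre at a general point of the small diagonal. This is a contradiction. \eop

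\noindent{\bf Proof of Theorem \ref{semi}:}~~The type of an unstable stratum is a non-zero dominant rational coweight $\zeta$. We compute weights with respect to $\zeta$, since scaling does not affect (\ref{wt}). Let $c>0$. The part of the adjoint bundle of a graded bundle on which $\zeta$ has weight $-c$ is semistable of slope $-c$. The normal space is the sum of the groups $H^1$ of these parts. By Riemann--Roch,
$$\operatorname{wt}\det\mathcal N=-\sum_{\alpha>0}\alpha(\zeta)\bigl(\alpha(\zeta)+g-1\bigr)<-(2g-2)\rho(\zeta).$$
A positive power of $\theta$ is $(\det\mathbf R\pi_*\ad\E)^{-1}$, whose weight is $-2\sum_{\alpha>0}\alpha(\zeta)^2$. So $\theta^k$ has weight at most $0$. The largest weight on $R_i$ is $\lambda_i(\zeta)$, and $\sum\lambda_i(\zeta)\leq(2g-2)\rho(\zeta)$ by hypothesis. Thus Proposition \ref{window} applies. \eop

\noindent{\bf Proof of Theorem \ref{par}:}~~By the Borel--Weil theorem, the derived direct image of $\Lb_k$ on $\M(n,\xi)$ is $\theta^k\otimes\bigotimes_{x\in J}\E_x(S_x)$, where $S_x$ is irreducible of level
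$$k(\alpha_{x,l_x}-\alpha_{x,1})\leq k-1 .$$
Let $z\in X^j$, and define $m_x$ as before. If $x\in J$, then $\ell_x(z)\leq m_x$ by Lemma \ref{marked}. If $x\notin J$ and $m_x\geq1$, then $\ell_x(z)\leq m_x-1$ by Corollary \ref{cluster}, because $n-1<\kappa$. The sum of these bounds is $j-\nu(z)$. So Proposition \ref{crit}, with $e=0$, proves the assertion on $\Par$.

The same argument works with $\theta^{k-1}$ in place of $\theta^k$, since $k-1\geq0$ and the $S_x$ have level at most $k-1$. For later use we record the result:
\begin{equation}\label{lower}
H^q\Bigl(\Par,\ \Lb_k\otimes\theta^{-1}\otimes\bigotimes_iP(R_i,V_i)\Bigr)=0\qquad(q>0).
\end{equation}

Now consider an unstable stratum, with graded bundles $E_1\oplus\dots\oplus E_p$ in decreasing order of parabolic slope. Let $n_a$ and $d_a$ be the rank and degree of $E_a$. The one-parameter group acts on $E_a$ with weight $t_a$, where $t_1>\dots>t_p$ and $\sum n_at_a=0$. The normal space is
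$$\bigoplus_{a<b}H^1(X,\ParHom(E_a,E_b)),$$
and the summand $(a,b)$ has weight $t_b-t_a$. The corresponding $H^0$ is zero, so this summand has dimension
$$c_{ab}=n_an_b(g-1)-\deg\ParHom(E_a,E_b).$$

The sheaf $\ParHom(E_a,E_b)$ is a subsheaf of $\mathcal Hom(E_a,E_b)$. Its colength is the number of pairs, counted with multiplicity, of parabolic weights $\alpha$ of $E_a$ and $\alpha'$ of $E_b$ at the same point with $\alpha>\alpha'$. As the weights lie in $[0,1)$, its degree is at most $n_a\pardeg E_b-n_b\pardeg E_a$, which is negative. Its degree is also at most $n_ad_b-n_bd_a$.

For $1\leq u<p$, put $s=n_1+\dots+n_u$ and $d'=d_{u+1}+\dots+d_p$. Let $\tau_u$ be the vector with entries $1-s/n$ for $a\leq u$ and $-s/n$ for $a>u$. Then
$$t=\sum_u(t_u-t_{u+1})\,\tau_u .$$
The largest weights on the standard, dual and adjoint representations are $t_1$, $-t_p$ and $t_1-t_p$. So for these representations the left side of (\ref{wt}) is a linear function of $t$, and it is enough to check the inequality at each $\tau_u$.

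At $\tau_u$ the three largest weights are $(n-s)/n$, $s/n$ and $1$. The bundle $\Lb_k$ has weight
$$-k\Bigl(\pardeg(E_1\oplus\dots\oplus E_u)-\frac sn\pardeg E\Bigr)<0 .$$
The bundle $\det\mathcal N$ has weight $-c$, where $c=\sum_{a\leq u<b}c_{ab}$. The two bounds on the degrees give
\begin{equation}\label{codim}
c\geq s(n-s)(g-1)+\max\{1,\ (n-s)d-nd'\}.
\end{equation}
If $j\leq n(g-1)$, the $j$ Picard complexes contribute at most
$$(g-1)\max(s,n-s)\leq s(n-s)(g-1)<c .$$
Hence (\ref{wt}) holds, and Proposition \ref{window} gives the assertion on $\Par^{ss}$. \eop

\noindent{\bf Proof of Theorem \ref{BN}:}~~Put $N=n(g-1)-d$ and $P=\mathbf R\pi_*\E[1]$. On any open substack of finite type, $P$ is a complex of vector bundles $A\to B$ in degrees $-1$ and $0$, with
$$\operatorname{rank}B-\operatorname{rank}A=N,\qquad\det B\otimes(\det A)^{-1}=\theta .$$
The maximal minors define a closed substack $\W$, whose points are the bundles with a non-zero section. We first show that $\W$ is reduced, of pure codimension $N+1$. It is enough to do so in $\M(n,\xi)$, over which $\Par$ is smooth.

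A pair $(E,\sigma)$, with $\sigma$ a non-zero section, is an extension of a coherent sheaf $Q$ of rank $n-1$ and determinant $\xi$ by $\Oh_X$. The stack of such $Q$ is smooth of dimension $((n-1)^2-1)(g-1)$. The stack of extensions has relative dimension $-\chi(Q,\Oh_X)=(n-1)(g-1)+d$ over it. So the pairs form a stack of dimension
$$(n^2-1)(g-1)-N=\dim\M(n,\xi)-N .$$
It follows that, for $m\geq1$, the locus where $h^0(E)\geq m$ has codimension at least $N+m$. Being determinantal, $\W$ is therefore Cohen--Macaulay of pure codimension $N+1$, and $h^0=1$ at its generic points.

At a point where $H^0(E)=\C\sigma$, the Petri map $H^0(E^*\otimes K_X)\to H^0(\ad E\otimes K_X)$ sends $\tau$ to the traceless part of $\sigma\otimes\tau$. It is injective, because an endomorphism of rank one is not scalar. So $\W$ is smooth there, and hence is reduced.

Since the codimension is the expected one, the Eagon--Northcott complex \cite{EN} is exact. After tensoring with $\theta$, it reads
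$$0\to\Sym^NA\to\Sym^{N-1}A\otimes B\to\dots\to\textstyle\bigwedge^NB\to\I_\W\otimes\theta\to0$$
on $\Par^{ss}$. The resolution here is the antisymmetric part of $P^{\otimes N}$. Thus $\I_\W\otimes\Lb_k$ is a direct summand, in the derived category of $\Par^{ss}$, of
$$\Lb_k\otimes\theta^{-1}\otimes P^{\otimes N}.$$
By (\ref{lower}), this complex has no cohomology in positive degrees on $\Par$.

We check (\ref{wt}) for it, in the notation of the preceding proof. At $\tau_u$, the bundle $\theta^{-1}$ has weight $(d-d')-sd/n$. So $\theta^{-1}$ and the $N$ copies of $P$ together contribute
$$(d-d')-\frac{sd}n+N\,\frac{n-s}n=(n-s)(g-1)-d' .$$
This is less than $c$, by (\ref{codim}). Indeed, if $d'\geq0$ we use the first term of the maximum. If $d'<0$ we use the second, noting that $(n-s)d-nd'>-d'$ because $d\geq0$. As $\Lb_k$ has negative weight, Proposition \ref{window} applies, and
$$H^q(\Par^{ss},\I_\W\otimes\Lb_k)=0\qquad(q>0).$$

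The map $f:\Par^{ss}\to M$ comes from a good quotient by a reductive group. So $f_*$ is exact, $f_*\Oh=\Oh_M$, and $f_*\I_\W$ is the ideal of the image of $\W$. This ideal is $\I_W$, because $\W$ is reduced. Hence $H^q(M,\I_W\otimes L)=0$ for $q>0$. Theorem \ref{par} with $j=0$ gives $H^q(M,L)=0$ for $q>0$. The remaining assertions follow from the exact sequence
$$0\to\I_W\otimes L\to L\to L|_W\to0 .$$
\eop

\noindent{\bf Proof of Corollary \ref{tan}:}~~Here $\M(n,\xi)^{ss}\to M$ is a $\mu_n$-gerbe, so pulling back preserves cohomology. The pull-back of $T_M$ is $P(\mathfrak{sl}_n,\Oh_X)$. The bundle $\Theta$ is the inverse determinant of cohomology of $\E\otimes F$ for a bundle $F$ of rank $n$, and $K_M=\Theta^{-2}$ \cite{DN}. So the pull-back of $\Theta^m$ is $\theta^{nm}$.

For $m\geq1$ we have $\hgt(\mathfrak{sl}_n)=2n-2<nm+n$. The proof of Theorem \ref{main}(1) therefore gives the required vanishing on $\M(n,\xi)$. At $\tau_u$, the $j$ factors contribute
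$$j\leq(n-1)(g-1)\leq s(n-s)(g-1)<c .$$
So Proposition \ref{window} carries the vanishing to $M$.

The second assertion follows, since $\Omega_M^p\otimes\Theta^m=\bigwedge^{\dim M-p}T_M\otimes\Theta^{m-2}$. Finally, $H^1(M,T_M)\cong H^1(X,T_X)\neq0$ by Narasimhan and Ramanan \cite{NR}. Thus the first assertion fails for $m=0$, and the second for $m=2$. \eop

\end{document}
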